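# Beyond the Arnautov–Payan–Lovász bound: the second-order term for domination and power domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-vertex graph of sufficiently large minimum degree $\delta$ has a total dominating set of size at most $\frac n\delta\left(\ln\delta-\frac1{150}\ln\ln\delta\right)$. This improves the bound $\frac n\delta(\ln\delta+O(1))$ of Arnautov, Payan and Lovász, and the order $\ln\ln\delta$ of the saving is best possible. We deduce two-sided estimates, uniform in $k$, for the largest $k$-power domination ratio of $r$-regular graphs. The method also shows that the integrality gap of unweighted set cover with sets of size at most $d$ is at most $\ln d-\frac14\ln\ln\ln d$ for large $d$. This gives a negative answer to a question of Bollobás, Janson and Riordan on covering groups by translates.

## 1. Introduction

### Previous results

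Arnautov [3], Payan [22] and Lovász [18] proved in 1974–75 that a graph of order $n$ and minimum degree $\delta$ has domination number
$$\gamma(G)\le \frac{1+\ln(\delta+1)}{\delta+1}\,n .$$
The refinements in [5, 11] still have the form $(\ln\delta+O(1))n/\delta$, and [7] gives better values for $5\le\delta\le50$. The leading term is optimal, even for regular graphs [1, 2]. Random graphs give examples with $\gamma(G)\ge(\ln\delta-2\ln\ln\delta-O(1))n/\delta$; see, for example, [23].

In $k$-power domination [8], a set $D$ first monitors $N[D]$. Then, repeatedly, a monitored vertex with at most $k$ unmonitored neighbours monitors all of them. The least size of a set that eventually monitors every vertex is $\gamma_{P,k}(G)$, so $\gamma_{P,0}=\gamma$. Let $c_k(r)$ be the supremum of $\gamma_{P,k}(G)/|V(G)|$ over connected $r$-regular graphs.

Dorbec et al. [14] conjectured that for $k\geq1$ this ratio is at most $1/(r+1)$ unless $G=K_{r,r}$. This is false [9, 19], and Dorbec [13] asked for the correct bound. Chen, Lu and Ye [10] proved that $c_k(r)\sim(\ln r)/r$ for each fixed $k$. Their upper bound is the domination bound $(\ln r+O(1))/r$.

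Behind these upper bounds is the theorem of Johnson, Lovász and Stein [17, 18, 26]. If all sets of a set system have size at most $d$, then its covering number $\tau$ and fractional covering number $\tau^*$ satisfy
$$\tau\le\left(1+\tfrac12+\dots+\tfrac1d\right)\tau^* .$$
Berger and Holzman [4] recently found the sharp ratio for $d=3$. To my knowledge, no improvement of this ratio by an unbounded amount was known as $d\to\infty$, even for neighbourhoods in regular graphs. (Slavík's bound $\ln n-\ln\ln n+O(1)$ [25] is in terms of the size $n$ of the ground set.)

### New results

Below, $d_0$ is a sufficiently large absolute constant.

**Theorem 1.** *Let $V$ be an $n$-element set, and let the sets $N(v)\subseteq V$, for $v\in V$, satisfy $u\in N(v)\iff v\in N(u)$. If $|N(v)|\ge d\ge d_0$ for all $v$, then $V$ is covered by at most*
$$\frac nd\Big(\ln d-\frac1{150}\ln\ln d\Big)$$
*of these sets. In particular, this bounds the domination number and the total domination number of every graph of minimum degree at least $d$.*

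**Theorem 2.** *There is an absolute constant $C$ such that, for all integers $r\ge3$ and $0\le k<r$,*
$$\ln\frac{r}{k+(\ln r)^2}-C\ \le\ r\,c_k(r)\ \le\ \ln\frac{r}{k+(\ln r)^{1/150}}+C .$$

These theorems have the following consequences.

- The largest domination ratio at minimum degree $\delta$ is $(\ln\delta-\Theta(\ln\ln\delta))/\delta$. The same holds for total domination.
- For each fixed $k$, $\;r\,c_k(r)=\ln r-\Theta(\ln\ln r)$.
- For $(\ln r)^2\le k<r$, $\;r\,c_k(r)=\ln(r/k)+O(1)$.

Without symmetry we still obtain an unbounded saving.

**Theorem 3.** *If $d\ge d_0$ and the ground set of a set system has at most $d\tau^*$ elements, then*
$$\tau\le\Big(\ln d-\frac14\ln\ln\ln d\Big)\tau^* .$$
*In particular, this holds if every set has at most $d$ elements.*

Let $\sigma_d$ be the supremum of $\tau d/|\Gamma|$, where $\Gamma$ is a finite group and $\tau$ is the least number of left translates of a given $d$-element subset that cover $\Gamma$. Bollobás, Janson and Riordan [6, Section 4] proved
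$$\ln d-O(\ln\ln d)\le\sigma_d\le\ln d+1,$$
with the lower bound attained in cyclic groups. They asked for the order of $\ln d-\sigma_d$, and in particular whether $\sigma_d=\ln d-O(1)$.

**Corollary 4.** *We have $\ln d-\sigma_d\to\infty$. If the supremum is restricted to abelian groups, then $\ln d-\sigma_d=\Theta(\ln\ln d)$.*

*Proof.* The translates of a $d$-element set $A$ have $\tau^*=|\Gamma|/d$, so Theorem 3 applies. In an abelian group, the sets $N(v)=A-v$ satisfy the hypothesis of Theorem 1. ∎

### Method

Randomized rounding bounds $\tau$, up to $O(\tau^*)$, by the entropy of some fractional packing. Section 2 strengthens this by subtracting a penalty whenever a random sample from the packing must have many points in common sets. Section 3 shows that a nearly extremal set system has a packing with a small penalty and small codegrees. Sections 4–6 show that these two properties are incompatible. Section 7 proves Theorem 2.

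We borrow sequential coupling as in Marton [20], conditioning on a random subset as in Montanari [21] and Raghavendra–Tan [24], and the use of occupancy to bound a partition function [12].

## 2. A strengthened rounding inequality

Let $\mathcal S$ be a finite family of subsets of a finite nonempty set $V$, with repetitions allowed. For weights $x$ on $\mathcal S$, put $x[u]=\sum_{S\ni u}x_S$. Fix a *fractional cover* $x$, meaning that $x\ge0$ and $x[u]\ge1$ for all $u$. Put $b=\sum_Sx_S\ge1$.

For $U\subseteq V$, let $\tau(U)$ be the least number of members of $\mathcal S$ covering $U$. For a list $X$ of members, let $U_X$ be the part of $U$ that $X$ does not cover.

For $y\in\mathbb R_{\ge0}^V$, write
$$y(A)=\sum_{u\in A}y_u,\qquad |y|=y(V),\qquad H(y)=\sum_uy_u\ln(1/y_u).$$
Call $y$ a *packing* if $y(S)\le1$ for all $S\in\mathcal S$. A packing satisfies $y_u\le1$ and
$$|y|\le\sum_uy_u\,x[u]\le b. \tag{1}$$

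For $\sigma\in[0,1]^V$, let $B(\sigma)$ be the random set containing each $u$ independently with probability $\sigma_u$. We write $\operatorname{Ent}$ for Shannon entropy, with natural logarithms. The binary entropy function satisfies
$$s\ln(1/s)+s(1-s)\le h(s)\le s\ln(1/s)+s. \tag{2}$$
Hence a random set $W$ with marginals $\mu_u=\mathbb P(u\in W)$ satisfies
$$\operatorname{Ent}(W)\le H(\mu)+|\mu|. \tag{3}$$

Fix integers $K\ge2$ and $p\ge1$ and a real $0<\phi\le1/3$. Put
$$g=\ln K,\qquad \zeta=\phi+4/p.$$
Call a set *sparse* if it meets each member of $\mathcal S$ in at most $K$ points. Let $\rho_L(Z)$ be the least number of points whose deletion from $Z$ leaves a union of $L$ sparse sets. Adding a point to $Z$ increases $\rho_L$ by $0$ or $1$. For a packing $y$, define
$$R_L(y)=\phi^{-1}\,\mathbb E\rho_L(B(\phi y)),\qquad \Psi_L(y)=H(y)-gR_L(y).$$
Then $0\le R_L(y)\le|y|$, and $R_L$ is monotone in $y$. Let $\Phi_L(U)\ge0$ be the maximum of $\Psi_L$ over packings supported on $U$.

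**Proposition 5.** *For every $U\subseteq V$ and every integer $q\ge1$,*
$$\Phi_{K^{pq}}(U)\ge\min\{\tau(U)-(10+2q\zeta)b,\ \ b\phi^{-q}\}.$$

The proof uses three lemmas.

**Lemma 6.** $\tau(U)\le2\Phi_1(U)+2b$.

*Proof.* For $A\ge1$, let $\xi\ge0$ minimize $\sum_S\xi_S+A^{-1}\sum_{u\in U}e^{-\xi[u]}$. Put $y_u=e^{-\xi[u]}/A$ on $U$ and $y_u=0$ elsewhere. The optimality conditions give $y(S)\le1$, with equality when $\xi_S>0$. Therefore
$$\sum_S\xi_S=\sum_uy_u\xi[u]=H(y)-|y|\ln A.$$
Choose each $S$ independently with probability $1-e^{-\xi_S}$. Taking expectations shows that some $X$ satisfies
$$|X|+|U_X|/A\le H(y)-|y|\ln A+b. \tag{4}$$

Now let $X$ minimize $|X|+|U_X|/K$. By (4) with $A=K$ and the inequality $R_1(y)\le|y|$, we have $|X|\le\Phi_1(U)+b$. By minimality, $U_X$ is sparse, so $R_1$ vanishes on packings supported on $U_X$. Applying (4) to $U_X$ with $A=1$ gives $\tau(U_X)\le\Phi_1(U)+b$. ∎

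The next lemma says that a few independent copies of a random set of nearly maximal entropy cover most of a product sample.

**Lemma 7.** *Let $W$ be a random set with marginals $\mu$ that is always a union of $L$ sparse sets. If $a\ge1$ and $a\mu_u\le1/2$ for all $u$, then*
$$pg\,\mathbb E\rho_{K^pL}(B(a\mu))\le a\big(H(\mu)-\operatorname{Ent}(W)+(\ln a+4)|\mu|\big).$$

*Proof.* Discard the elements with $\mu_u=0$ and order the rest. Let $f_u$ be the conditional probability that $u\in W$, given the part of $W$ before $u$. Put $\xi_u=f_u/\mu_u$, so that $\mathbb E\xi_u=1$. The chain rule and (2) give
$$\sum_u\mu_u\,\mathbb E[\xi_u\ln\xi_u]\le H(\mu)-\operatorname{Ent}(W)+|\mu|. \tag{5}$$

Generate $K^p$ independent copies $W_i$ of $W$, one element at a time. Given the past, $u$ lies in their union with probability
$$F_u=1-\prod_i(1-f_u^{(i)})\ge\tfrac12\min\Big\{1,\sum_if_u^{(i)}\Big\}.$$
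At the same time generate a set $P$, including $u$ with conditional probability $a\mu_u$. Couple the choices so that $u\in P\setminus\bigcup_iW_i$ has conditional probability $(a\mu_u-F_u)_+$. Then $P$ has the law of $B(a\mu)$, and $\rho_{K^pL}(P)\le|P\setminus\bigcup_iW_i|$.

Since $a\mu_u\le1/2$,
$$(a\mu_u-F_u)_+\le a\mu_u\Big(1-\sum_i\frac{\xi^{(i)}_u}{2a}\Big)_+\le a\mu_u\prod_i\Big(1-\frac{\xi_u^{(i)}}{2a}\Big)_+ .$$
Put $\ell_u=\mathbb E[\xi_u\ln\max\{2a,\xi_u\}]\ge0$. Jensen's inequality for the probability measure $\xi_u\,d\mathbb P$ gives
$$\mathbb E\min\{\xi_u/(2a),1\}=\mathbb E\big[\xi_u/\max\{2a,\xi_u\}\big]\ge e^{-\ell_u}.$$
By independence of the copies,
$$\mathbb E(a\mu_u-F_u)_+\le a\mu_u\exp(-e^{pg-\ell_u}).$$

For $G,\ell\ge0$ we have $G\exp(-e^{G-\ell})\le\ell+1$. This is clear if $G\le\ell$, and otherwise follows from $s\exp(-e^s)\le1$ with $s=G-\ell$. Hence
$$pg\,\mathbb E\rho_{K^pL}(P)\le a\sum_u\mu_u(\ell_u+1).$$
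Finally, $\ell_u\le\ln(2a)+\mathbb E[\xi_u\ln\xi_u]+1/e$. The lemma follows from (5), since $2+\ln2+1/e<4$. ∎

**Lemma 8.** *Let $X$ be a list of $m$ independent samples from a distribution $\pi$ on $\mathcal S$. For each list $X$, let $y^X$ be a packing supported on $V_X$. Put $y=\mathbb Ey^X$ and $\kappa=\sum_S\pi_Sy(S)$. If $a\ge1$ and $ay$ is a packing, then*
$$\Psi_{K^pL}(ay)\ge a\big(\mathbb E\Psi_L(y^X)+m\kappa-m\phi\kappa(1-\kappa)\big)-(2\ln a+\zeta)b .$$

*Proof.* Given $X$, sample $Z=B(\phi y^X)$. We first bound the mutual information $I=I(X;Z)$ from below.

Let $v(Z)$ be the $\pi$-measure of the members disjoint from $Z$. Every member of $X$ is disjoint from $Z$. So the conditional law of $X$ given $Z$ is supported on an event of prior probability $v(Z)^m$. Consequently
$$I\ge-m\,\mathbb E\ln v(Z)\ge-m\ln\mathbb Ev(Z).$$
Let $S\sim\pi$ be independent of $X$. The variable $y^X(S)$ lies in $[0,1]$ and has mean $\kappa$, so its variance is at most $\kappa(1-\kappa)$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we get
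$$\mathbb Ev(Z)\le\mathbb Ee^{-\phi y^X(S)}\le e^{-\phi\kappa}\big(1+\phi^2\kappa(1-\kappa)\big).$$
Thus
$$I/\phi\ge m\kappa-m\phi\kappa(1-\kappa). \tag{6}$$

Put $\Delta=H(\phi y)+\phi|y|-\operatorname{Ent}(Z)$, which is nonnegative by (3). By (2),
$$\operatorname{Ent}(Z\mid X)\ge\mathbb EH(\phi y^X)+\phi(1-\phi)|y|.$$
Therefore
$$\Delta/\phi\le H(y)-\mathbb EH(y^X)+\phi|y|-I/\phi. \tag{7}$$

Split $Z=W\sqcup W'$, where $W$ is a union of $L$ sparse sets and $|W'|=\rho_L(Z)$. Their marginals $\mu,\mu'$ satisfy $\mu+\mu'=\phi y$ and $|\mu'|=\phi\,\mathbb ER_L(y^X)$. We have
$$\operatorname{Ent}(Z)\le\operatorname{Ent}(W)+H(\mu')+|\mu'|,\qquad H(\mu)+H(\mu')\le H(\phi y)+\phi|y|\ln2 .$$
Hence $H(\mu)-\operatorname{Ent}(W)\le\Delta+|\mu'|$. Lemma 7 applies because $a\mu_u\le\phi$. Since $\Delta\ge0$, $p\ge1$ and $a|y|\le b$, it gives
$$g\,\mathbb E\rho_{K^pL}(B(a\mu))\le a\Delta+\phi b(\ln a+4/p).$$

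We can obtain $B(a\phi y)$ from $B(a\mu)$ by adding $a|\mu'|$ points in expectation. So
$$gR_{K^pL}(ay)\le a\Delta/\phi+b(\ln a+4/p)+ag\,\mathbb ER_L(y^X).$$
Subtract this from $H(ay)\ge aH(y)-b\ln a$, and apply (7) and (6). ∎

*Proof of Proposition 5.* Put $T=(10+2q\zeta)b$. We prove the following for $i=0,\dots,q$.

> For every $U$ and every integer $0\le M\le b\phi^{-i}$ with $\tau(U)\ge M+T$, we have $\Phi_{K^{pi}}(U)\ge M+3b+(q-i)\zeta b$.

The case $i=q$ implies the proposition, because $b\ge1$ and $\Phi\ge0$. The case $i=0$ follows from Lemma 6.

Let $i\ge1$. Put $M'=\lfloor\phi M\rfloor$ and $m=M-M'$. Every list $X$ of length $m$ has $\tau(U_X)\ge M'+T$. By induction, we can fix for each $X$ a packing $y^X$ supported on $U_X$ with
$$\Psi_{K^{p(i-1)}}(y^X)\ge v:=M'+3b+(q-i+1)\zeta b .$$
Note that $v\ge\phi m+2b$.

The vector $y^\pi=\mathbb E_{X\sim\pi^m}\,y^X$ depends continuously on $\pi$. Apply Kakutani's fixed-point theorem to the map sending $\pi$ to the set of distributions supported on the members $S$ that maximize $y^\pi(S)$. We obtain a distribution $\pi$ with
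$$\kappa:=\sum_S\pi_Sy^\pi(S)=\max_Sy^\pi(S).$$
Every $y^X$ is nonzero, so $0<\kappa\le1$. With $a=1/\kappa$, the vector $ay^\pi$ is a packing supported on $U$. Both $1-\kappa$ and $\ln a$ are at most $a-1$. Lemma 8 therefore gives
$$\Phi_{K^{pi}}(U)\ge v+m-\zeta b+(a-1)(v-\phi m-2b)\ge v+m-\zeta b .$$
This is the required bound. ∎

## 3. Nearly extremal set systems

In Sections 3–6, asymptotic notation refers to $d\to\infty$ and is uniform over set systems. Put
$$\lambda=\ln d,\qquad \varepsilon=\lambda^{-9/20},\qquad J=\lambda^{1/11},\qquad w(u,v)=\sum_{S\ni u,v}x_S .$$
For every packing $y$ and every $v\in V$,
$$\sum_uy_u\,w(u,v)=\sum_{S\ni v}x_S\,y(S)\le x[v]. \tag{8}$$

**Proposition 9.** *Let $K,p,q$ depend on $d$, and put $\phi=\lambda^{-1/q}$ and $L=K^{p(q+1)}$. Assume that $K\to\infty$, $\phi\le1/3$ and $q\zeta=O(1)$. Suppose that $|V|\le bd$ and $\tau(V)>b(\lambda-\eta)$, where $0\le\eta\le\ln\lambda$. Then there are packings $z\le y$ with the following properties.*

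*(a) $b-|y|=O(b\ln\lambda/\lambda)$.*

*(b) Every $u$ in the support of $z$ satisfies*
$$z_u\le K/d,\qquad x[u]\le2,\qquad z(\{v:w(u,v)\ge\varepsilon\})\le Ke^{-J}.$$

*(c) $|y-z|+R_L(z)\le(\eta/g+o(1))\,b$.*

*Proof.* Let $\pi=x/b$. First we show that $b\ge\sqrt\lambda$. Take $\lceil b(\lambda-2\ln\lambda)\rceil$ independent samples from $\pi$. Since $1-1/b\le\exp(-1/b-1/(2b^2))$, they leave at most $b\lambda^2e^{-\lambda/(4b)}$ elements uncovered in expectation. If $b<\sqrt\lambda$, this is at most $b$. Then $\tau(V)\le b(\lambda-2\ln\lambda+2)$, a contradiction.

**The packing $y$.** Put
$$m=\lfloor b\lambda/\ln\lambda\rfloor,\qquad t=m/b,\qquad s=\lambda-t,$$
and let $X\sim\pi^m$. Then $\mathbb E|V_X|\le be^s$, and every list satisfies $\tau(V_X)\ge b(s-\eta)$. Proposition 5 gives packings $y^X$ supported on $V_X$ with
$$H(y^X)\ge\Psi_{K^{pq}}(y^X)\ge b(s-\eta-O(1)). \tag{9}$$
Put $y=\mathbb Ey^X$. We shall use the elementary inequality
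$$\xi\ln(1/\xi)\le c\,\xi+e^{-c}\qquad(\xi\ge0,\ c\in\mathbb R). \tag{10}$$
With $c=s$, it gives $\mathbb EH(y^X)\le s|y|+b$. Together with (9), this proves (a).

We have $\kappa=\sum_S\pi_Sy(S)\ge|y|/b$, so $m(1-\kappa)=O(b)$. Lemma 8 with $a=1$ now gives
$$H(y)-gR_L(y)\ge b(\lambda-\eta-O(1)).$$
Let $A=\{u:y_u>K/d\}$. On $A$ we have $\ln(1/y_u)\le\lambda-g$. Outside $A$, use (10) with $c=\lambda$. This gives $H(y)\le\lambda b-g\,y(A)+b$. Hence
$$y(A)+R_L(y)\le(\eta/g+o(1))b. \tag{11}$$

Let $V_0=\{u:x[u]\le2\}$. By (1), $y(V\setminus V_0)\le b-|y|=o(b)$.

**Large codegrees.** For $u\in V_0$, let $C(u)=\{v\in V_0:w(u,v)\ge\varepsilon\}$. Call $u$ *crowded* if $|C(u)|\ge de^{-J}$. We claim that the crowded elements have $y$-weight $o(b)$.

Call $v\in V_0$ *deficient* if at most $t(x[v]-\varepsilon/2)$ entries of $X$ contain it. The number of entries containing $v$ is binomial with mean $t\,x[v]\le2t$. Now let $v\in C(u)$ and condition on $u\in V_X$. The number is then binomial with mean
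$$m\,\frac{x[v]-w(u,v)}{b-x[u]}\le t\big(x[v]-\tfrac34\varepsilon\big),$$
because $1/b=o(\varepsilon)$. Since $\varepsilon^2t/J\to\infty$, Chernoff's bounds give
$$\mathbb P(v\text{ deficient})\le e^{-2J},\qquad \mathbb P(v\text{ not deficient}\mid u\in V_X)\le e^{-2J}. \tag{12}$$

Let $P_X$ be the set of crowded $u\in V_X$ for which at least half of $C(u)$ is deficient. Let $Q_X$ be the set of the other crowded elements of $V_X$.

By (8), $y^X(C(v))\le2/\varepsilon$ for $v\in V_0$. Double counting gives
$$\tfrac12de^{-J}\,y^X(P_X)\le\sum_{v\text{ deficient}}y^X(C(v))\le\frac2\varepsilon\,\#\{v\text{ deficient}\}.$$
By (12), $\mathbb Ey^X(P_X)\le4be^{-J}/\varepsilon=o(b)$.

By (12) and Markov's inequality, $\mathbb E|Q_X|\le2be^{s-2J}$. Apply (10) with $c=s-J$ on $Q_X$ and with $c=s$ on the rest of $V_X$. This gives
$$\mathbb EH(y^X)\le sb-J\,\mathbb Ey^X(Q_X)+3b .$$
By (9), $\mathbb Ey^X(Q_X)=O(b\ln\lambda/J)=o(b)$. The claim follows.

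Let $z$ be the restriction of $y$ to the elements of $V_0\setminus A$ that are not crowded. Then (b) holds by construction. Also $|y-z|\le y(A)+o(b)$, so (c) follows from (11). ∎

## 4. A second-moment lemma

**Lemma 10.** *Let $0<\beta\le1/6$ and $0<\theta\le1$, and let $j\ge KL/\beta$ be an integer. Let $0\le\sigma_u\le\beta\theta/j^2$ for all $u$. Let $c_S\ge0$ be weights with $c[u]\le1$ on the support of $\sigma$. Put*
$$\Sigma=\sum_{\substack{(S,S')\\ \sigma(S\cap S')>\beta\theta^2/j^2}}c_Sc_{S'}\,\sigma(S\cap S'),$$
*where $S=S'$ is allowed. Then*
$$\mathbb E\rho_L(B(\sigma))\ge(1-6\beta)\sum_Sc_S\sigma(S)-\theta\sum_Sc_S-3(j^2/\theta)^j\,\Sigma .$$

*Proof.* At the cost of the term $\theta\sum_S c_S$, we may restrict all sums to members with $\sigma(S)\ge\theta$. Put $M=\sum_Sc_S\sigma(S)$ and $Z=B(\sigma)$. With $(n)_j$ denoting the falling factorial, define
$$F_{S,u}=\frac{(|(Z\cap S)\setminus\{u\}|)_j}{\sigma(S)^j},\qquad D_u=\sum_{S\ni u}c_SF_{S,u}.$$
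These variables are independent of the event $u\in Z$.

Let $Y\subseteq Z$ be a deletion set of size $\rho_L(Z)$. For fixed $S$, the value $F_{S,u}$ is the same for all $u\in Z\cap S$. It is zero unless $|Z\cap S|>j$, in which case
$$|Y\cap S|\ge|Z\cap S|-KL\ge(1-\beta)|Z\cap S|.$$
Thus $\sum_{u\in Y}D_u\ge(1-\beta)\sum_{u\in Z}D_u$. Since $1\ge2D_u-D_u^2$,
$$|Y|\ge2(1-\beta)\sum_{u\in Z}D_u-\sum_{u\in Z}D_u^2. \tag{13}$$

Counting ordered tuples of distinct elements gives
$$\mathbb EF_{S,u}\ge\big(1-j\max_v\sigma_v/\theta\big)^j\ge1-\beta.$$
So $\mathbb E\sum_{u\in Z}D_u\ge(1-\beta)M$.

Classifying pairs of tuples by their number $i$ of common elements gives
$$\mathbb E[F_{S,u}F_{S',u}]\le\sum_{i=0}^j\frac1{i!}\Big(\frac{j^2\sigma(S\cap S')}{\sigma(S)\sigma(S')}\Big)^i .$$
This is always at most $3(j^2/\theta)^j$. If $\sigma(S\cap S')\le\beta\theta^2/j^2$, it is at most $e^\beta\le1+2\beta$. Since $c[u]\le1$,
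$$\mathbb E\sum_{u\in Z}D_u^2\le(1+2\beta)M+3(j^2/\theta)^j\Sigma .$$
Now take expectations in (13). ∎

## 5. Proof of Theorem 1

Take $\mathcal S=(N(v))_{v\in V}$ and $x_S=1/d$. By symmetry, $x$ is a fractional cover of weight $b=n/d$, and
$$w(u,v)=|N(u)\cap N(v)|/d .$$
Suppose that the theorem fails for arbitrarily large $d$. Apply Proposition 9 with
$$\eta=\tfrac1{150}\ln\lambda,\qquad K=\lceil\lambda^{1/70}\rceil,\qquad p=1,\qquad q=4.$$
Then $\phi=\lambda^{-1/4}$ and $L=K^5$, and (c) becomes
$$|y-z|+R_L(z)\le(\tfrac7{15}+o(1))b. \tag{14}$$

Apply Lemma 10 with
$$\sigma=\phi z,\qquad c_{N(v)}=z_v,\qquad \beta=1/\ln\lambda,\qquad \theta=\beta\phi,\qquad j=\lceil K^6/\beta\rceil .$$
Its hypotheses hold because $\sigma_u\le Ke^{-\lambda}$ and, by symmetry, $c[u]=z(N(u))\le1$.

Suppose that the pair $N(v),N(v')$ contributes to $\Sigma$. Since $z(N(v)\cap N(v'))\le Kw(v,v')$,
$$w(v,v')>\frac{\beta^3\phi}{Kj^2}=\lambda^{-1/4-13/70-o(1)}>\varepsilon .$$
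Thus (b) gives $\Sigma\le\phi bKe^{-J}$. Also $j^2/\theta\le\lambda$ and $j\ln\lambda=\lambda^{6/70+o(1)}=o(J)$. So the last term in Lemma 10 is $o(\phi b)$, and
$$R_L(z)\ge\sum_vz_v\,z(N(v))-o(b). \tag{15}$$

By (a), (b) and the packing property of $y$,
$$\sum_vz_v\big(1-y(N(v))\big)\le\frac Kd\sum_v\big(1-y(N(v))\big)\le K(b-|y|)=o(b).$$
By symmetry,
$$\sum_vz_v\,(y-z)(N(v))=\sum_u(y_u-z_u)\,z(N(u))\le|y-z| .$$
So (15) gives $R_L(z)\ge|z|-|y-z|-o(b)$. As $R_L(z)\ge0$ too,
$$|y-z|+R_L(z)\ge\max\{|y-z|,\ |z|-o(b)\}\ge(\tfrac12-o(1))b .$$
This contradicts (14). ∎

## 6. Proof of Theorem 3

Let $x$ be an optimal fractional cover, so $b=\tau^*$. If all sets have size at most $d$, then $|V|\le\sum_Sx_S|S|\le bd$. This justifies the last sentence of the theorem.

Suppose that the theorem fails for arbitrarily large $d$. Apply Proposition 9 with
$$\eta=\tfrac14\ln\ln\lambda,\qquad K=\lceil(\ln\lambda)^{3/10}\rceil,\qquad p=q=400K.$$
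Here $\ln(1/\phi)=\Theta((\ln\lambda)^{7/10})$ and $\ln L=(\ln\lambda)^{6/10+o(1)}$. So $q\zeta=O(1)$ and $L\phi=o(1)$.

Let $\alpha(Z)$ be the largest size of a sparse subset of $Z$. We shall prove that
$$\mathbb E\alpha(B(\phi z))\le\phi^2b. \tag{16}$$
Since $\rho_L(Z)\ge|Z|-L\alpha(Z)$, this gives $R_L(z)\ge|z|-o(b)$. Hence $|y-z|+R_L(z)\ge(1-o(1))b$. This contradicts (c), because $\eta/g\le5/6$.

Put $j=12K$ and $\theta=\lambda^{-1/(4j)}$. Then $\theta\to0$, $\theta=\lambda^{-o(1)}$ and $\theta^{1/4}\le\phi^2$.

**Step 1: product samples.** We show that every $0\le\sigma\le z$ satisfies
$$\mathbb E\rho_1(B(\sigma))\ge|\sigma|/4-\theta b. \tag{17}$$
By (b) and (8),
$$\sum_{S,S'}x_Sx_{S'}\sigma(S\cap S')^2=\sum_{u,v}\sigma_u\sigma_vw(u,v)^2\le(2\varepsilon+4Ke^{-J})b\le3\varepsilon b .$$
Apply Lemma 10 to $\rho_1$, with $\beta=1/12$ and $c=x/2$. The last display gives $\Sigma\le9j^2\theta^{-2}\varepsilon b$. Since $j^{2j}=\lambda^{o(1)}$,
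$$3(j^2/\theta)^j\Sigma\le\lambda^{1/4-9/20+o(1)}b\le\theta b/2 .$$
Together with $\sum_Sc_S\sigma(S)\ge|\sigma|/2$ and $\sum_Sc_S=b/2$, this proves (17).

**Step 2: a random sparse set.** Work on the support of $z$. Choose a sparse set $W$ with probability proportional to $\prod_{u\in W}z_u$. Given any information about the other elements, the probability that $u\in W$ is at most $z_u$. We show that
$$\mathbb E|W|\le12\theta^{1/3}b. \tag{18}$$

Give the elements independent uniform times $t_u\in[0,1]$, independent of $W$. For fixed times, let $f_u(t)$ be the conditional probability that $u\in W$, given $W\cap\{v\ne u:t_v<t\}$. This is a martingale in $t$ with values in $[0,z_u]$, and it does not depend on $t_u$.

Let $M=\lceil\theta^{-2/3}\rceil$. Martingale increments are orthogonal, so
$$\sum_{i=0}^{M-1}\sum_uz_u^{-1}\,\mathbb E\Big(f_u\big(\tfrac{i+1}M\big)-f_u\big(\tfrac iM\big)\Big)^2\le|z|\le b .$$
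Choose $i$ for which the inner sum is at most $b/M$, and let $T=[i/M,(i+1)/M)$. By the martingale property and the Cauchy–Schwarz inequality,
$$\sum_u\mathbb E|f_u(t)-f_u(i/M)|\le bM^{-1/2}\qquad(t\in T).$$

Put $\sigma_u=f_u(i/M)$ if $t_u\in T$, and $\sigma_u=0$ otherwise. Then $\sigma\le z$ and $\mathbb E|\sigma|=\mathbb E|W|/M$.

Condition on the times and on $W\cap\{v:t_v<i/M\}$. This determines $\sigma$. Reveal the elements with times in $T$ in increasing order of time. Each such $u$ lies in $W$ with conditional probability $f_u(t_u)$. As in Lemma 7, we can simultaneously generate a set $P$ with conditional law $B(\sigma)$ such that, averaging over everything,
$$\mathbb E\rho_1(P)\le\mathbb E|P\setminus W|\le\int_T\sum_u\mathbb E|f_u(t)-f_u(i/M)|\,dt\le bM^{-3/2}.$$
By (17), $\mathbb E|W|/(4M)-\theta b\le bM^{-3/2}$. This implies (18).

**Step 3: the partition function.** Let
$$\Xi(s)=\sum_{W\text{ sparse}}\ \prod_{u\in W}sz_u .$$
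Then $s\,\Xi'(s)/\Xi(s)$ is the expected size of a sparse set chosen with these weights. It is at most $s|z|$. It is also nondecreasing in $s$, since its derivative with respect to $\ln s$ is a variance. So (18) gives, for large $d$,
$$\ln\Xi(1)\le b\int_0^1\min\{s,12\theta^{1/3}\}\,\frac{ds}s\le\theta^{1/4}b\le\phi^2b .$$
Finally,
$$\mathbb Ee^{\alpha(B(\phi z))}\le\sum_{W\text{ sparse}}e^{|W|}\,\mathbb P(W\subseteq B(\phi z))=\Xi(e\phi)\le\Xi(1).$$
Jensen's inequality gives (16). ∎

## 7. Proof of Theorem 2

### Upper bound

Since $\gamma_{P,k}\le\gamma$, Theorem 1 gives
$$r\,c_k(r)\le\ln r-\tfrac1{150}\ln\ln r+O(1).$$
The constant absorbs the values $r<d_0$.

For a second bound, let $G$ be connected and $r$-regular, and start from any vertex set $X$. If propagation stops with some but not all vertices monitored, then some monitored vertex has at least $k+1$ unmonitored neighbours. Add that vertex to the set. If nothing is monitored, add any vertex. Each addition monitors at least $k+1$ new vertices, so
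$$\gamma_{P,k}(G)\le|X|+\frac{|V(G)\setminus N[X]|}{k+1}.$$
Include each vertex in $X$ independently with probability $\frac1{r+1}\ln\frac{r+1}{k+1}$. Taking expectations gives
$$r\,c_k(r)\le1+\ln\frac{r+1}{k+1}.$$
The smaller of the two bounds gives the stated one.

### Lower bound

Put
$$\Lambda=\ln\frac r{1000(k+\ln^2r)}.$$
We show that $r\,c_k(r)\ge\Lambda$. We may assume that $\Lambda>0$. Then $r>1000\ln^2r$ and $\Lambda+1\le\ln r$.

Let $h$ be a large integer and $n=rh$. Let $G$ be the union of $r$ independent uniform perfect matchings between two $n$-element sets $A$ and $A'$. By the theorem of Erdős and Kaplansky on Latin rectangles [16], the probability that $G$ is simple tends to $e^{-\binom r2}>0$ as $h\to\infty$.

For a subset $P$ of one side, let $f(P)$ count the vertices of the other side with no neighbour in $P$. Its mean is $F(P)=n(1-|P|/n)^r$. If $|P|\le(\Lambda+1)h$, then
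$$F(P)\ge ne^{-\Lambda-2}\ge130(k+\ln^2r)h .$$
The vertices counted by $f(P)$ are those missed by $r$ independent uniform $|P|$-element subsets. Their indicators are negatively associated, so Chernoff's bounds apply [15]:
$$\mathbb P\big(|f(P)-F(P)|>F(P)/4\big)\le2e^{-F(P)/48}\le2e^{-2h\ln^2r}.$$
There are at most $2(er/\ln r)^{h\ln r}\le2e^{h\ln^2r}$ such sets $P$. For large $h$, we can therefore fix a simple $G$ with $|f(P)-F(P)|\le F(P)/4$ for all of them.

Suppose that $D$ is a $k$-power dominating set with $|D|\le2\Lambda h$. We may assume that $P=D\cap A$ has size at most $\Lambda h$. Run the propagation one vertex at a time, letting every vertex outside $D$ act once, even if it monitors nothing new. Let $P'$ consist of $P$ and the first $h$ vertices of $A\setminus P$ to act.

At any moment, a monitored vertex of $A'\setminus D$ has a neighbour in $P$ or among the vertices of $A$ that have already acted. Hence
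$$f(P)-f(P')\le kh+|D|\le(k+2\ln r)h .$$
On the other hand, $F(P)\ge eF(P')$, so
$$f(P)-f(P')\ge\big(\tfrac34e-\tfrac54\big)F(P')\ge100(k+\ln^2r)h .$$
This is a contradiction. Thus $\gamma_{P,k}(G)>\Lambda|V(G)|/r$. Since $\gamma_{P,k}$ is additive over components, some component of $G$ satisfies the same inequality. ∎

## 8. What remains open

The optimal coefficient of $\ln\ln d$ in Theorem 1 lies between $1/150$ and $2$; we have not tried to optimize the lower value. For general set systems, and for arbitrary finite groups, the order of the optimal saving lies between $\ln\ln\ln d$ and $\ln\ln d$. Our proofs need $d$ to be very large, and they do not give a polynomial-time algorithm.
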